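\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}

\title[Local-global divisibility in any dimension]
{Cassels' question and local-global divisibility for abelian varieties of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand\bF{\mathbf F}
\newcommand\bG{\mathbf G}
\newcommand\bH{\mathbf H}
\newcommand\bM{\mathbf M}
\newcommand\bP{\mathbf P}
\newcommand\bQ{\mathbf Q}
\newcommand\bR{\mathbf R}
\newcommand\bS{\mathbf S}
\newcommand\bT{\mathbf T}
\newcommand\bU{\mathbf U}
\newcommand\bY{\mathbf Y}
\newcommand\bZ{\mathbf Z}
\newcommand\cO{\mathcal O}
\newcommand\fs{\mathfrak s}
\newcommand{\ov}{\overline}
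\newcommand{\wt}{\widetilde}
\newcommand{\Fbar}{\ov{\bF}_p}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ad}{\mathrm{ad}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\begin{abstract}
Consider an abelian variety over a number field with semistable reduction at an unramified place above a prime $p>71$. We prove local-global divisibility by all powers of $p$, for points and for torsors, provided that no composition factor of the $p$-torsion is unramified at that place. In particular, Cassels' question has a positive answer at $p$ whenever the $p$-torsion is irreducible, whatever the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field with absolute Galois group $\Gamma_k$, and let $A$ be an abelian variety of dimension $g\geq 1$ over $k$.

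Fix a prime $p$. For $n\geq 1$, consider the following local-global principles, in which $w$ runs over the places of $k$.
\begin{enumerate}
\item[(A)] A point of $A(k)$ which is divisible by $p^n$ in $A(k_w)$ for almost all $w$ is divisible by $p^n$ in $A(k)$.
\item[(B)] A class in $H^1(k,A)$ which is divisible by $p^n$ in $H^1(k_w,A)$ for all $w$ is divisible by $p^n$ in $H^1(k,A)$.
\end{enumerate}
Deciding when (A) holds is the problem of Dvornicich and Zannier \cite{DZ}. If (B) holds for all $n$, then the Tate-Shafarevich group of $A$ lies in $\bigcap_n p^nH^1(k,A)$; the question whether it does goes back to Cassels \cite{Cassels}. For a finite $\Gamma_k$-module $M$, let $H^1_{\loc}(k,M)$ denote the group of classes in $H^1(k,M)$ which vanish at almost all places. Both principles follow from the vanishing of this group for the $p^n$-torsion of $A$ and of its dual.

For elliptic curves there is a uniform answer:

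\begin{thm}[\cite{PRV}, \cite{CS}]
Suppose $g=1$. If $p$ exceeds a constant depending only on $[k:\bQ]$, then \textup{(A)} and \textup{(B)} hold for all $n$.
\end{thm}

When $g$ is allowed to vary, some hypothesis is needed. Indeed, for every $p$, Creutz \cite{Creutz} constructed an abelian variety over $\bQ$ for which Cassels' question has a negative answer at $p$.

Choose a place $v$ of $k$ above $p$ and a finite extension $K$ of $k_v$ over which $A$ has semistable reduction. Let $I_K\subset \Gamma_k$ be the inertia group of $K$, and let $e$ be the ramification index of $K$ over $\bQ_p$. Our main theorem gives a condition in which neither $g$ nor $[k:\bQ]$ appears.

\begin{thm}\label{main}
Suppose $p>70e+1$, and let $n\geq 1$.
\begin{enumerate}
\item If $I_K$ acts nontrivially on every composition factor of the $\Gamma_k$-module $A[p]$, then $H^1_{\loc}(k,A[p^n])=0$, and \textup{(A)} and \textup{(B)} hold.
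\item If $A[p]$ is irreducible, then the hypothesis of \textup{(1)} is satisfied, and moreover
\[
H^1(\Gal(k(A[p^n])/k),A[p^n])=0.
\]
\end{enumerate}
\end{thm}

\begin{cor}
Let $A$ be an abelian variety over $\bQ$, of any dimension, with good or semistable reduction at $p>71$. If $A[p]$ is irreducible, then \textup{(A)} and \textup{(B)} hold for all $n$.
\end{cor}

\begin{rem}
The hypothesis of (1) is also automatic if $A$ has good reduction of $p$-rank zero over $K$; see the proof of Lemma \ref{inertia}. For $p\neq 3$ one can always take $K=k_v(A[3])$ \cite[IX, 4.7]{SGA7}. So (2) applies, with no assumption on the reduction, once $p>70\cdot 3^{4g^2}[k:\bQ]$.

We have not tried to optimize the constant $70$. The theorem says nothing when $A$ has a rational point of order $p$. We do not decide whether (A) and (B) hold for every $A$ when $p$ is large in terms of $g$ and $[k:\bQ]$.
\end{rem}

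Most of the work goes into the following description of the Galois image. Write $A[p]^{\mathrm{ss}}$ for the semisimplification of $A[p]$.

\begin{thm}\label{structure}
Suppose $p>70e+1$. Let $N\subset \GL(A[p]^{\mathrm{ss}})$ be generated by the $\Gamma_k$-conjugates of the elements of order prime to $p$ in the image of $I_K$. Then there is a simply connected semisimple group $\bR$ over $\bF_p$, possibly trivial, such that
\[
\bR(\bF_p)/Z(\bR(\bF_p))\subset N/Z(N)\subset \bR^{\ad}(\bF_p).
\]
\end{thm}

Cassels' question in higher dimension was studied by Bashmakov \cite{Bashmakov} and by \c{C}iperiani and Stix \cite{CS}. The latter give group-theoretic criteria, and a positive answer when $p$ is large in terms of $A$. Gillibert and Ranieri \cite{GR} prove the vanishing of $H^1_{\loc}(k,A[p^n])$ when the Galois image on $A[p]$ contains an element of order dividing $p-1$ without eigenvalue $1$, and apply this to principally polarized surfaces. Paladino \cite{Paladino} treats $n=1$ and $p>g+1$ under a strong form of irreducibility. We know of no earlier result with a bound independent of $g$ for all irreducible images.

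The tori attached to tame inertia below, and the algebraic groups which they generate, are due to Serre \cite{Serre}; see also \cite{Wintenberger}. In those works they are combined with Nori's theory \cite{Nori}, which requires $p$ to be large in terms of $g$. We compare instead the equations of degree $35$ of a conjugacy class in the finite group and in the algebraic group. This is in the spirit of the work of Guralnick and Tiep on Larsen's conjecture \cite{GT}, and it uses the classification of finite simple groups. Our cohomological argument, Lemma \ref{vanishing}, extends that of Gillibert and Ranieri to nonsplit tori.

Neither of the two assumptions in Theorem \ref{main} (1) can be omitted. In the examples we use the description of $H^1_{\loc}$ by cyclic subgroups, recalled in \S \ref{loc}.

\begin{exam}
The following example for elliptic curves is known; compare \cite{Ranieri}. Let $p\geq 5$ with $p\equiv 2 \bmod 3$, and let $M=(\bZ/p^2\bZ)[\zeta_3]$. Let $G\subset \GL(M)$ be generated by $\zeta_3$, the conjugation $z\mapsto \ov{z}$, and the maps $u_a\colon z\mapsto z+pa\ov{z}$ for $a\in \bF_{p^2}$. The map $u_a\mapsto p\ov{a}$ extends to a cocycle which vanishes on the first two generators. It is not a coboundary, as $\zeta_3$ fixes no nonzero vector. It is trivial on cyclic subgroups, as $(u_a-1)M=pM$ for $a\neq 0$. Now take an elliptic curve with full Galois image modulo $p^2$ and pass to the fixed field $k$ of $G$. Then $A[p]$ is absolutely irreducible and $H^1_{\loc}(k,A[p^2])\neq 0$. So a bound on $e$ is needed.
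\end{exam}

\begin{exam}
Let $p>71$. Take a curve of genus $2$ over $\bQ_p$ whose Jacobian is the canonical lift of an ordinary Jacobian over $\bF_p$. By Hilbert's irreducibility theorem, we can approximate it by a curve over $\bQ$ whose Jacobian $A$ has Galois image $\GSp_4(\bF_p)$ modulo $p$. Then $A[p]=V_1\oplus V_0$ is a sum of two Lagrangians, on which the inertia group at $p$ acts by the cyclotomic and the trivial character respectively. The symmetric maps $V_0\to V_1$ contain a plane $U$ all of whose nonzero elements are invertible. Let $k$ be the fixed field of the group $U\rtimes \bF_p^\times$ generated by $1+U$ and inertia. There is a place of $k$ above $p$ with $e=1$. Every linear map $U\to V_1$ extends to a cocycle which vanishes on $\bF_p^\times$ and is trivial on cyclic subgroups. Among these, only the evaluations at vectors of $V_0$ are coboundaries. Hence $H^1_{\loc}(k,A[p])\neq 0$, and the condition on composition factors is needed.
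\end{exam}

\section{Preliminaries}

\subsection{Setting}
From now on $e\geq 1$ and $p>70e+1$; in particular, $p\geq 73$. We fix an integer $h\geq 1$ and a generator $\zeta$ of $\bF_{p^h}^\times$. For $a=(a_0,\dots,a_{h-1})\in \bZ^h$, put
\[
[a]=a_0+a_1p+\dots+a_{h-1}p^{h-1}.
\]

\begin{lem}\label{digits}
If $|a_i|<p-1$ for all $i$ and $\zeta^{[a]}=1$, then $a=0$.
\end{lem}

\begin{proof}
The integer $[a]$ is divisible by $p^h-1$ and smaller than $p^h-1$ in absolute value, so it is zero. Reducing modulo $p$, we find successively $a_0=0$, $a_1=0$, and so on.
\end{proof}

Let $V$ be a finite-dimensional vector space over $\Fbar$. We call $\tau\in \GL(V)$ \emph{small} if it is semisimple and each of its eigenvalues is of the form $\zeta^{[a]}$ with $0\leq a_i\leq e$ for all $i$. The integers $a_i$ are unique by Lemma \ref{digits}, and we call them the \emph{digits} of the eigenvalue. Raising an eigenvalue to the $p$-th power permutes its digits cyclically. Conjugates of a small element are small, and so are its restrictions to stable subspaces.

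For small $\tau$, let $\mu_{\tau,i}\colon \bG_m\to \GL(V)$ act with weight $a_i$ on the $\zeta^{[a]}$-eigenspace. The images of these $h$ cocharacters generate a torus $\bT_\tau$, and
\[
\tau=\prod_i \mu_{\tau,i}(\zeta^{p^i})\in \bT_\tau.
\]

\begin{lem}\label{stable}
Let $\tau$ be small. Let $X$ be $V$, or $\End(V)$, or the space of homogeneous polynomials of degree $35$ on $\End(V)$. Then every $\tau$-stable subspace of $X$ is $\bT_\tau$-stable.
\end{lem}

\begin{proof}
The weights of each $\mu_{\tau,i}$ on $X$ lie between $-35e$ and $35e$. Since $70e<p-1$, Lemma \ref{digits} shows that distinct weights of $\bT_\tau$ on $X$ take distinct values at $\tau$. So the weight spaces of $\bT_\tau$ are the eigenspaces of $\tau$.
\end{proof}

\begin{lem}\label{arc}
Let $\tau$ be small, and let $X$ be $V$ or $\End(V)$.
\begin{enumerate}
\item If a nonempty set of eigenvalues of $\tau$ on $X$ is stable under multiplication by $c\in \Fbar^\times$, then $c=1$.
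\item If a $\tau$-stable subquotient of $X$ is a direct sum of nonzero subspaces permuted by $\tau$, then each of them is $\tau$-stable.
\end{enumerate}
\end{lem}

\begin{proof}
The eigenvalues are of the form $\zeta^b$ with $|b|\leq e(p^h-1)/(p-1)<(p^h-1)/4$. If we identify $\zeta$ with $\exp(2\pi i/(p^h-1))$, they lie in an open half of the unit circle. This contains no coset of a nontrivial finite subgroup, which proves (1).

In (2), suppose $\tau$ permutes $m$ of the subspaces cyclically. Then $m$ is prime to $p$, and the set of eigenvalues of $\tau$ on their sum is stable under multiplication by the $m$-th roots of unity. So $m=1$.
\end{proof}

\subsection{The inertia group at $p$}

\begin{lem}\label{inertia}
Let $\sigma\in I_K$ be an element of pro-order prime to $p$ which maps to a topological generator of the tame quotient of $I_K$.
\begin{enumerate}
\item For suitable $h$ and $\zeta$, the action of $\sigma$ on $A[p]^{\mathrm{ss}}\otimes \Fbar$ is small.
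\item If $\sigma$ acts trivially on a composition factor of $A[p]$, then so does $I_K$.
\item If $A[p]$ is irreducible, then $I_K$ acts nontrivially on it.
\end{enumerate}
\end{lem}

\begin{proof}
By the Raynaud uniformization, $A(\ov{K})$ is the quotient of $\wt{A}(\ov{K})$ by an unramified lattice, where $\wt{A}$ is an extension of an abelian scheme $B$ by a torus over $\cO_K$. Let $A[p]^0\subset A[p]$ be the generic fiber of the identity component of the finite flat group scheme $\wt{A}[p]$. If $\wt{x}$ lifts $x\in A[p]$ and $\gamma\in I_K$, then $\gamma\wt{x}-\wt{x}$ is a $p$-torsion point whose image in $B$ reduces to zero. Hence $I_K$ acts trivially on $A[p]/A[p]^0$.

By \cite[3.4.4]{Raynaud}, the composition factors of $A[p]^0\otimes \Fbar$ under $I_K$ are products of the fundamental characters of some level, with exponents between $0$ and $e$. Take $h$ divisible by all the levels, and let $\zeta$ be the value at $\sigma$ of a fundamental character of level $h$. This gives (1).

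As $e<p-1$, a finite flat group scheme killed by $p$ is determined by its generic fiber \cite[3.3.3]{Raynaud}. So the $I_K$-module $A[p]^0$, which comes from a connected group scheme, has no trivial composition factor. Thus $\sigma$ has no eigenvalue $1$ on $A[p]^0$. A composition factor as in (2) is therefore an $I_K$-subquotient of $A[p]/A[p]^0$.

If $A[p]$ is irreducible, then $A^\vee[p]\cong A[p]$, because $A$ and its dual $A^\vee$ are isogenous. If $I_K$ acted trivially on them, it would act trivially on $\mu_p$ by the Weil pairing. This is impossible for $e<p-1$.
\end{proof}

\subsection{Locally trivial classes}\label{loc}
Let $M$ be a finite $\Gamma_k$-module and $G$ the image of $\Gamma_k$ in $\Aut(M)$. By the Chebotarev density theorem, inflation identifies $H^1_{\loc}(k,M)$ with the group of classes in $H^1(G,M)$ whose restriction to every cyclic subgroup is zero. A cocycle $\xi$ represents such a class if and only if $\xi(\gamma)\in (\gamma-1)M$ for all $\gamma\in G$. If $M$ is a $p$-group, it suffices to test cyclic $p$-subgroups.

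The Kummer map embeds $A(k)/p^n$ in $H^1(k,A[p^n])$, so $H^1_{\loc}(k,A[p^n])=0$ implies (A). Likewise $H^1(k,A)/p^n$ embeds in $H^2(k,A[p^n])$. By Poitou-Tate duality, the everywhere locally trivial part of this group is dual to a subgroup of $H^1_{\loc}(k,A^\vee[p^n])$. So the vanishing of the latter implies (B). The assumptions of Theorem \ref{main} are invariant under isogeny. It is therefore enough to prove its two vanishing statements.

\section{Proof of Theorem \ref{structure}}

\subsection{Results from group theory}
We start with a theorem of Frobenius.

\begin{thm}[{\cite[14.15]{Isaacs}}]\label{Frobenius}
Suppose that two complex matrices generate a finite group, and that the eigenvalues of each lie in an open arc of the unit circle of length $\pi/3$. Then they commute.
\end{thm}

The classification of finite simple groups enters through the next lemma.

\begin{lem}\label{small class}
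Let $S$ be a nonabelian finite simple group of order divisible by $p\geq 73$ which is not of Lie type in characteristic $p$. Let $d$ be the least dimension of a nontrivial irreducible representation of $S$ over $\Fbar$. Then there is a nonempty $\Aut(S)$-stable subset $C\subset S\setminus\{1\}$ with $|C|\leq \max(36d^2,d^3)$.
\end{lem}

\begin{proof}
No sporadic group has a prime divisor greater than $71$. If $S$ is alternating of degree $m\geq 73$, then $d\geq m-2$ by \cite[5.3.7]{KL}. We take the set of $3$-cycles, of size $m(m-1)(m-2)/3\leq d^3$.

Otherwise $S$ is of Lie type over $\bF_q$ with $q$ prime to $p$. The table gives the number of nontrivial long root elements of $S$. For the Suzuki and Ree groups, we mean by this the nontrivial elements in the centers of the Sylow subgroups for the defining characteristic. The last column is a lower bound for $d$, which follows from the theorem of Landazuri and Seitz \cite{LS} as stated in \cite[Table 5.3.A]{KL}. The finitely many exceptions to that theorem have no prime divisor greater than $71$.
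{\small
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
S & b & \text{long root elements} & \text{lower bound for } d\\ \hline
\mathrm{PSL}_2 & 2 & q^2-1 & (q-1)/2\\
\mathrm{PSL}_m,\ m\geq 3 & 2m-2 & (q^m-1)(q^{m-1}-1)/(q-1) & q^{m-1}-1\\
\mathrm{PSU}_m,\ m\geq 3 & 2m-2 & \frac{(q^m-(-1)^m)(q^{m-1}+(-1)^m)}{q+1} & (q^m-q)/(q+1)\\
\mathrm{PSp}_{2m},\ m\geq 2 & 2m & q^{2m}-1 & (q^m-1)/2\\
\Omega_{2m+1},\ m\geq 3,\ 2\nmid q & 4m-4 & \frac{(q^{2m}-1)(q^{2m-2}-1)}{q^2-1} & q^{m-1}(q^{m-1}-1)\\
\mathrm{P}\Omega^{\pm}_{2m},\ m\geq 4 & 4m-6 & \frac{(q^m\mp 1)(q^{m-2}\pm 1)(q^{2m-2}-1)}{q^2-1} & (q^{m-1}+1)(q^{m-2}-1)\\
G_2 & 6 & q^6-1 & q(q^2-1)\\
{}^3D_4 & 10 & (q^2-1)(q^8+q^4+1) & q^3(q^2-1)\\
F_4 & 16 & (q^4+1)(q^{12}-1) & q^6(q^2-1)\\
E_6,\ {}^2E_6 & 22 & (q^4+1)(q^{12}-1)(q^6\pm q^3+1) & q^9(q^2-1)\\
E_7 & 34 & \frac{(q^6+1)(q^{14}-1)(q^{18}-1)}{q^4-1} & q^{15}(q^2-1)\\
E_8 & 58 & \frac{(q^{10}+1)(q^{24}-1)(q^{30}-1)}{q^6-1} & q^{27}(q^2-1)\\
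{}^2B_2 & 3 & (q-1)(q^2+1) & (q-1)\sqrt{q/2}\\
{}^2G_2 & 4 & (q-1)(q^3+1) & q(q-1)\\
{}^2F_4 & 11 & (q^2-1)(q^3+1)(q^6+1) & q^4(q-1)\sqrt{q/2}
\end{array}
\]}
In each row, the third entry is at most $2q^b$ and the fourth is at least $q^{b/2}/3$. The set of long root elements is preserved by a subgroup of index at most $2$ in $\Aut(S)$. The union $C$ of its translates therefore satisfies $|C|\leq 4q^b\leq 36d^2$.
\end{proof}

We will compare this with conjugacy classes in algebraic groups.

\begin{lem}\label{large class}
An adjoint simple group of rank $r$ over $\Fbar$ has dimension at most $4r^2$, and each of its nontrivial conjugacy classes has dimension at least $2r$.
\end{lem}

\begin{proof}
The first claim is read off from the list of root systems. By the Jordan decomposition, it suffices to prove the second for semisimple and for unipotent elements.

For semisimple $x\neq 1$, the dimension of the class is the number of roots $\alpha$ with $\alpha(x)\neq 1$. This set is nonempty and symmetric. It is stable under the reflection in any root $\beta$ with $\beta(x)=1$, so its span is stable under the whole Weyl group. Hence it contains $r$ independent roots and their negatives.

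In good characteristic, the smallest nontrivial unipotent class is that of the long root elements. Its dimension is $2h^\vee-2\geq 2r$, where $h^\vee$ is the dual Coxeter number.
\end{proof}

Finally, we collect the standard facts on groups of Lie type in characteristic $p$.

\begin{thm}\label{Lie}
Let $p\geq 5$, and let $\bR$ denote a simply connected semisimple group over $\bF_p$.
\begin{enumerate}
\item The universal central extension of a finite product of simple groups of Lie type in characteristic $p$ is of the form $\bR(\bF_p)$. Every automorphism of $\bR(\bF_p)$ is induced by a unique automorphism of $\bR$ over $\bF_p$ \cite[2.5.1, 6.1.4]{GLS}.
\item The irreducible representations of $\bR_{\Fbar}$ with $p$-restricted highest weight restrict bijectively to the irreducible representations of $\bR(\bF_p)$ over $\Fbar$ \cite{Steinberg63}. They stay irreducible and pairwise nonisomorphic over $\Lie \bR_{\Fbar}$ \cite[II.3]{Jantzen}.
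\item Such a representation has the same set of weights as the corresponding representation in characteristic $0$ \cite{Premet}. In particular, for a weight $\nu$ and a root $\beta$, it has at least $|\langle \nu,\beta^\vee\rangle|+1$ weights in $\nu+\bZ\beta$.
\item If $\bS$ is a simple factor of $\bR_{\Fbar}$, then $\Lie\bS$ is perfect, its quotient by its center is simple, and $\bS$ maps onto the identity component of the automorphism group of this quotient \cite{Steinberg61}.
\end{enumerate}
\end{thm}

Here groups over $\bF_{p^f}$ are included by restriction of scalars. This turns field automorphisms into algebraic ones, and twisted tensor products into restricted representations.

\subsection{The quasi-simple case}

\begin{prop}\label{quasi-simple}
Let $W$ be a vector space over $\Fbar$, and let $L\subset \GL(W)$ be an irreducible finite quasi-simple group. If $L$ is normalized by a small element $\tau$ which is not a scalar, then $S=L/Z(L)$ is of Lie type in characteristic $p$.
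\end{prop}

\begin{proof}
By Schur's lemma, $Z(L)$ consists of scalars and $\tau$ does not centralize $L$. As $L$ is quasi-simple, $[L,\tau]=L$. So the group generated by the $L$-conjugates of $\tau$ contains $L$.

Suppose first that $p$ does not divide $|S|$. Then $L\langle\tau\rangle$ has order prime to $p$. Lift $W$ to a faithful complex representation of this group, using an embedding of $\Fbar^\times$ into the unit circle which sends $\zeta$ to $\exp(2\pi i/(p^h-1))$. The eigenvalues of $\tau$ then lie in a closed arc of length $2\pi e/(p-1)<\pi/3$. By Theorem \ref{Frobenius}, the conjugates of $\tau$ commute with one another. Thus $L$ is abelian, which is absurd.

So $p$ divides $|S|$. Suppose that $S$ is not of Lie type in characteristic $p$, and take $d$ and $C$ as in Lemma \ref{small class}. Let $\bH\subset \GL(W)$ be the group generated by the $L$-conjugates of $\bT_\tau$. It is closed and connected, and it contains $L$. Hence it is irreducible, so it is reductive and its center consists of scalars. The simple group $S$ embeds in $\bH^{\ad}$, and therefore in one of its simple factors $\bH_1$. Let $r$ be the rank of $\bH_1$. The adjoint representation of $\bH_1$ is faithful, so it has a nontrivial composition factor under $S$. By Lemma \ref{large class}, we get $d\leq 4r^2$, and
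\begin{equation}\label{upper}
|C|\leq 576r^6.
\end{equation}

Regard $C$ as a set of points of the projective space $\bP(\End(W))$, on which $\GL(W)$ acts by conjugation. Let $X$ be the space of forms of degree $35$ vanishing on $C$. It has codimension at most $|C|$ in the space of all forms of degree $35$. It is stable under $L$ and $\tau$. By Lemma \ref{stable} it is stable under $\bT_\tau$, and hence under $\bH$. So $X$ vanishes on the $\bH$-orbit of a point of $C$. This orbit has dimension at least $2r$ by Lemma \ref{large class}. Consequently there are $2r+1$ linear forms which are algebraically independent on the cone over it. Counting their monomials of degree $35$, we find
\begin{equation}\label{lower}
|C|\geq c_r\coloneqq \binom{2r+35}{35}.
\end{equation}
Now $c_1=666>576$, and for all $r\geq 1$,
\[
\frac{c_{r+1}}{c_r}\geq \Bigl(1+\frac{35}{2r+2}\Bigr)^2\geq \Bigl(1+\frac{7}{r}\Bigr)^2\geq \Bigl(1+\frac{1}{r}\Bigr)^6.
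\]
So $c_r>576r^6$ for all $r\geq 1$, and \eqref{lower} contradicts \eqref{upper}.
\end{proof}

\subsection{The general case}

\begin{prop}\label{general}
Let $N\subset \GL(V)$ be a finite group generated by a set $\Sigma$ of small elements. Suppose that $V$ is a direct sum $\bigoplus W$ of irreducible $N$-modules, and let $\bY$ be the torus of automorphisms of $V$ which act by a scalar on each summand $W$. Then there are a simply connected semisimple group $\bR$ over $\bF_p$ and a representation $\rho\colon \bR_{\Fbar}\to \GL(V)$ with the following properties.
\begin{enumerate}
\item Each $W$ is an irreducible restricted representation of $\bR_{\Fbar}$, and $\rho(\bR(\bF_p))$ is a normal subgroup of $N$.
\item There is a homomorphism $\alpha\colon N\to \bR^{\ad}(\bF_p)$ with kernel $Z(N)$ such that $\gamma\rho(x)\gamma^{-1}=\rho(\alpha_\gamma(x))$ for all $\gamma\in N$ and $x\in \bR(\Fbar)$. Its composite with $\rho$ is the natural map on $\bR(\bF_p)$.
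\item The connected reductive group $\bM=\rho(\bR_{\Fbar})\bY$ contains $N$, and contains $\bT_\tau$ for all $\tau\in \Sigma$.
\item We have $|\langle \nu,\beta^\vee\rangle|\leq e$ for all weights $\nu$ of $\rho$ and all roots $\beta$ of $\bR_{\Fbar}$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $N_W$ for the image of $N$ in $\GL(W)$. By Lemma \ref{arc} (2), each $\tau\in \Sigma$ preserves the isotypic components of $W$ under any normal subgroup of $N_W$. So $W$ is isotypic under every normal subgroup. In particular, every abelian normal subgroup of $N_W$ consists of scalars.

\smallskip
\emph{Step 1: the Fitting subgroup of $N$ is central.}
It suffices to show that every nilpotent normal subgroup of $N_W$ is abelian. If one is not, let $Q$ be the second term of its upper central series. Then $Q$ is normal in $N_W$ and does not consist of scalars, whereas $Z(Q)$ and $[Q,Q]$ do. Representatives of $Q/Z(Q)$ are eigenvectors for the action of $Q$ on $\End(W)$, with distinct characters. So the lines they span are independent. Each $\tau\in\Sigma$ permutes these lines, and so preserves each of them by Lemma \ref{arc} (2). Thus for $x\in Q$ we have $x^{-1}\tau x=c\tau$ on $W$ for some scalar $c$, and $c=1$ by Lemma \ref{arc} (1). Hence $Q$ is central in $N_W$, so it consists of scalars. This is a contradiction.

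\smallskip
\emph{Step 2: every component of $N$ is of Lie type in characteristic $p$.}
Recall that a component is a subnormal quasi-simple subgroup. Each component of $N$ maps onto a component of some $N_W$, so consider the components $L_1,\dots,L_t$ of $N_W$. They commute with one another, and $W$ is isotypic under their product. So
\[
W=W_1\otimes \dots\otimes W_t\otimes X,
\]
where $L_j$ acts faithfully and irreducibly on $W_j$ and trivially on the other factors. The span of $L_j$ is $\End(W_j)$. The images of these spans in $\End(W)/\Fbar$ are nonzero and independent. By Lemma \ref{arc} (2), each $\tau\in \Sigma$ normalizes each $L_j$.

Choose $\tau\in \Sigma$ which does not centralize $L_1$, and write $W=W_1\otimes W'$. As $\tau$ normalizes $\End(W_1)$, it acts as $\tau_1\otimes\tau'$. Let $w'$ be an eigenvector of $\tau'$. The restriction of $\tau$ to $W_1\otimes w'$ is small and is not a scalar, so Proposition \ref{quasi-simple} applies to $L_1$. The same holds for the other $L_j$.

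\smallskip
\emph{Step 3: construction of $\rho$ and $\alpha$.}
Let $E$ be the product of the components of $N$. The generalized Fitting subgroup of $N$ contains its own centralizer, and it is $Z(N)E$ by Step 1. As $Z(E)\subset Z(N)$, again by Step 1, the centralizer of $E$ in $N$ is $Z(N)$.

By Step 2 and Theorem \ref{Lie} (1), the universal central extension of $E$ is of the form $\bR(\bF_p)$, and conjugation by $\gamma\in N$ defines an automorphism $\alpha_\gamma$ of $\bR$ over $\bF_p$. The kernel of $\alpha$ is $Z(N)$. As $V$ is semisimple under $E$, Theorem \ref{Lie} (2) shows that the action of $\bR(\bF_p)$ extends uniquely to a representation $\rho$ which is a direct sum of restricted irreducible ones. It preserves each $W$. By uniqueness, $\gamma\rho(x)\gamma^{-1}=\rho(\alpha_\gamma(x))$.

Let $\fs=d\rho(\Lie\bR_{\Fbar})$. By Theorem \ref{Lie} (2), the centralizers of $E$, of $\rho(\bR_{\Fbar})$ and of $\fs$ in $\GL(V)$ coincide. Call this group $\mathcal Z$. Let $\bS_j$, for $j\in J$, be the simple factors of $\bR_{\Fbar}$ on which $\rho$ is nontrivial. Then $\fs$ is perfect, and its quotient by its center is the direct sum of the simple quotients of the $\Lie\bS_j$ for $j\in J$.

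Each $\tau\in \Sigma$ normalizes $\fs$, and hence so does $\bT_\tau$ by Lemma \ref{stable}. As $\bT_\tau$ is connected, Theorem \ref{Lie} (4) shows that each of its elements acts on $\fs$, modulo the center, as an element of $\rho(\bR_{\Fbar})$ does. An automorphism of a perfect Lie algebra which is trivial modulo the center is trivial. Therefore
\begin{equation}\label{torus}
\bT_\tau\subset \rho(\bR_{\Fbar})\,\mathcal Z.
\end{equation}
In particular, $\alpha_\tau$ preserves $\bS_j$ and is inner on it, for each $j\in J$. The Frobenius of $\bF_p$ permutes the simple factors of $\bR_{\Fbar}$. Each of its orbits meets $J$, because the kernel of $\rho$ on $\bR(\bF_p)$ is central. Since $\alpha_\tau$ is defined over $\bF_p$, it is inner on every factor. As $\Sigma$ generates $N$, this proves (2).

\smallskip
\emph{Step 4: proof of \textup{(1)} and \textup{(3)}.}
The cokernel of $\bR(\bF_p)\to \bR^{\ad}(\bF_p)$ is abelian, so $[N,N]\subset Z(N)E$. Write $W=W_0\otimes X$, where $E$ acts irreducibly on $W_0$ and trivially on $X$. By \eqref{torus}, each $\tau\in\Sigma$ acts as $\tau_0\otimes \tau_X$. For $\tau,\tau'\in \Sigma$, the commutator of $\tau_X$ and $\tau'_X$ is a scalar $c$. The set of eigenvalues of $\tau_X$, and hence that of $\tau$ on $W$, is stable under multiplication by $c$. So $c=1$ by Lemma \ref{arc} (1). The $\tau_X$ thus have a common eigenvector, and $\dim X=1$ by irreducibility. This proves (1).

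The torus $\bT_\tau$ preserves each $W$ by Lemma \ref{stable}. An element of $\mathcal Z$ which preserves each $W$ lies in $\bY$ by (1). So (3) follows from \eqref{torus}.

\smallskip
\emph{Step 5: proof of \textup{(4)}.}
We may assume that $\beta$ is a root of $\bS_j$ with $j\in J$. The group $E$ has nontrivial image in the corresponding simple factor of $\bM^{\ad}$. As $\Sigma$ generates $N$, so does one of the cocharacters $\mu_{\tau,i}$. Conjugate this cocharacter in $\bM$ into the maximal torus used to define the weights. The Weyl orbit of $\beta$ spans the rational root space of $\bS_j$. So, after a further conjugation by the Weyl group, the cocharacter pairs nontrivially with $\beta$.

Let $\nu$ be a weight of some $W$. By Theorem \ref{Lie} (3), the cocharacter has at least $|\langle\nu,\beta^\vee\rangle|+1$ distinct weights on $W$. All of its weights belong to $\{0,1,\dots,e\}$, which gives (4).
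\end{proof}

Let $\tau$ be the image in $\GL(A[p]^{\mathrm{ss}})$ of the element $\sigma$ of Lemma \ref{inertia}. The image of $I_K$ is the semidirect product of a normal $p$-subgroup and $\langle\tau\rangle$, so its elements of order prime to $p$ are conjugate to powers of $\tau$. Hence the group $N$ of Theorem \ref{structure} is generated by the $\Gamma_k$-conjugates of $\tau$, which are small. Being normal in the image of $\Gamma_k$, it acts semisimply on $A[p]^{\mathrm{ss}}\otimes \Fbar$. Theorem \ref{structure} now follows from Proposition \ref{general} (2).

\section{Proof of Theorem \ref{main}}

\subsection{Slopes}
Let $\cO$ be the ring of Witt vectors of $\Fbar$. Let $D$ be a finite abelian group of order prime to $p$ acting on a finite abelian $p$-group $M$. Then $M_{\cO}=M\otimes_{\bZ_p}\cO$ is a direct sum of eigenspaces for characters $D\to \Fbar^\times\subset \cO^\times$. Let $\Omega$ be the set of characters which occur. It is stable under $\chi\mapsto \chi^p$, and it depends only on the set of composition factors of $M$.

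A \emph{slope function} for $(D,M)$ is a map $s\colon \Omega\cup\{1\}\to \bQ$ such that
\begin{enumerate}
\item[(S1)] $s(1)=0$, and $s(\chi)>0$ for all $\chi\in\Omega$;
\item[(S2)] $s(\chi^p)=s(\chi)$;
\item[(S3)] if $\chi_1\chi_2^{-1}=\chi_3\chi_4^{-1}$, then $s(\chi_1)-s(\chi_2)=s(\chi_3)-s(\chi_4)$.
\end{enumerate}
Note that (S1) forces $M^D=0$.

\begin{prop}\label{slopes}
Let $V_0$ be a finite-dimensional $\bF_p$-vector space, and put $V=V_0\otimes \Fbar$. Let $N\subset \GL(V_0)$ be generated by a set $\Sigma$ of elements which are small on $V$. Suppose that $N$ acts semisimply and that $V^N=0$. Then there are an abelian subgroup $D\subset N$ of order prime to $p$, which normalizes a Sylow $p$-subgroup of $N$, and a slope function $s$ for $(D,V_0)$. If $\chi$ occurs in an irreducible $N$-submodule $W$ of $V$, then $s(\chi)$ equals
\[
s(W)\coloneqq \frac{1}{\dim W}\sum_{\tau\in\Sigma}\ \sum_{\lambda}\ (\textnormal{sum of the digits of }\lambda),
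\]
where $\lambda$ runs over the eigenvalues of $\tau$ on $W$, with multiplicity.
\end{prop}

\begin{proof}
Apply Proposition \ref{general}. Choose a Borel subgroup $\bT\bU$ of $\bR$, with maximal torus $\bT$ and unipotent radical $\bU$ defined over $\bF_p$. Let $\bT^{\ad}$ be the image of $\bT$ in $\bR^{\ad}$, and put
\[
D=\alpha^{-1}(\bT^{\ad}(\bF_p)).
\]
This group contains $\rho(\bT(\bF_p))$. It centralizes the maximal torus $\bT_{\bM}=\rho(\bT_{\Fbar})\bY$ of $\bM$, so it is contained in that torus. In particular it is abelian of order prime to $p$. By Lang's theorem, $\bR^{\ad}(\bF_p)$ is the product of $\bT^{\ad}(\bF_p)$ and the image of $\bR(\bF_p)$. Hence $N=D\cdot\rho(\bR(\bF_p))$. It follows that $\rho(\bU(\bF_p))$ is a Sylow $p$-subgroup of $N$, and $D$ normalizes it.

For each $\tau\in\Sigma$, conjugate $\bT_\tau$ into $\bT_{\bM}$ inside $\bM$, and let $\mu'_{\tau,i}$ be the resulting conjugates of the $\mu_{\tau,i}$. Let $y$ be the average of $\sum_{\tau,i}\mu'_{\tau,i}$ over the Weyl group of $\bM$. This rational cocharacter is central, so $\langle \nu,y\rangle$ is the same for all weights $\nu$ of a given summand $W$. Summing over these weights, we see that its value is $s(W)$. Moreover $s(W)>0$, as some $\tau$ acts nontrivially on $W$.

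Let each of $\nu_1,\dots,\nu_4$ be either zero or a weight of $\bT_{\bM}$ on $V$, and suppose that
\[
\delta=\nu_1-\nu_2-\nu_3+\nu_4
\]
is trivial on $D$. We claim that $\langle\delta,y\rangle=0$.

The pullback $\delta'$ of $\delta$ to $\bT$ is trivial on $\bT(\bF_p)$. So $\delta'=(p\theta-1)\kappa$ for a character $\kappa$ of $\bT_{\Fbar}$, where $\theta$ is the automorphism of the root datum given by the $\bF_p$-structure. Put $\|\kappa\|=\max_\beta|\langle\kappa,\beta^\vee\rangle|$, with $\beta$ running over the roots. As $\bR$ is semisimple, this is a norm. It is $\theta$-invariant and takes integer values. By Proposition \ref{general} (4),
\[
(p-1)\|\kappa\|\leq \|\delta'\|\leq 4e<p-1.
\]
So $\kappa=0$ and $\delta'=0$. Thus $\delta$ extends to a character of $\bM$. This character is trivial on $N=D\cdot\rho(\bR(\bF_p))$. Its value at $\tau\in\Sigma$ is $\zeta^{[a]}$, where the integers $a_i=\langle\delta,\mu'_{\tau,i}\rangle$ lie between $-2e$ and $2e$. They all vanish by Lemma \ref{digits}. Since $\delta$ is invariant under the Weyl group, the claim follows.

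By the claim, $s(\nu|_D)=\langle\nu,y\rangle$ is a well-defined function on $\Omega\cup\{1\}$ which satisfies (S3). We have already checked (S1). If $\chi$ occurs in $W$, then $\chi^p$ occurs in the Frobenius twist of $W$. This twist is isomorphic to a summand $W'$ of $V$, because $V$ is defined over $\bF_p$. Twisting only permutes digits, so $s(W')=s(W)$. This gives (S2).
\end{proof}

\subsection{A vanishing lemma}

\begin{lem}\label{vanishing}
Let $G$ be a finite group acting faithfully on a finite $\bZ/p^n\bZ$-module $M$. Let $D\subset G$ be an abelian subgroup of order prime to $p$ which normalizes a $p$-subgroup $P$, and let $s$ be a slope function for $(D,M)$. Let $\xi\colon G\to M$ be a cocycle. Suppose that either
\begin{enumerate}
\item[(a)] $\xi(u)\in (u-1)M$ for all $u\in P$, or
\item[(b)] $s$ is constant on $\Omega$.
\end{enumerate}
Then the restriction of $\xi$ to $P$ is a coboundary.
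\end{lem}

\begin{proof}
After changing $\xi$ by a coboundary, we may assume that it vanishes on $D$. Let $G$ act on $M'=M\oplus(\bZ/p^n\bZ)\epsilon$ by $\gamma\epsilon=\epsilon+\xi(\gamma)$. We show that $P$ fixes $\epsilon$.

Grade $M'_{\cO}$ by placing the $\chi$-eigenspace of $D$ in degree $s(\chi)$. Then $\epsilon$ has degree $0$, and $M_{\cO}$ lies in positive degrees. By (S3), each nonzero eigenspace of $D$ in $\End(M'_{\cO})$ consists of homogeneous maps of a single degree. By (S2), the eigenspaces for $\psi$ and $\psi^p$ have the same degree.

Suppose that $P$ does not fix $\epsilon$. Let $Q$ be minimal among the $D$-stable subgroups of $P$ which do not fix $\epsilon$, and let $\Phi(Q)$ be its Frattini subgroup. Then $Q/\Phi(Q)$ is an irreducible $\bF_p[D]$-module. Otherwise, by Maschke's theorem, $Q$ would be generated by two proper $D$-stable subgroups. So the characters of $D$ on $Q/\Phi(Q)\otimes\Fbar$ form a single orbit $\Psi$ under $\psi\mapsto\psi^p$.

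Let $I$ be the augmentation ideal of $\cO[Q]$, and let $J$ be its image in $\End(M'_{\cO})$. Then $J$ is nilpotent and $D$-stable. Let $J_1\subset J$ be the sum of the eigenspaces for the characters in $\Psi$. Since
\[
I/(I^2+pI)\cong Q/\Phi(Q)\otimes \Fbar,
\]
we have $J=J_1+J^2+pJ$, and therefore $J=\sum_{m\geq 1}J_1^m$. All elements of $J_1$ are homogeneous of one degree $t$. As $J\epsilon\neq 0$, we have $J_1\epsilon\neq 0$. This submodule of $M_{\cO}$ has degree $t$, so $t>0$. It follows that $JM_{\cO}$ lies in degrees greater than $t$.

In case (a), the elements $(u-1)\epsilon=\xi(u)$ for $u\in Q$ span $J\epsilon$ and belong to $JM_{\cO}$. This is impossible, since $J\epsilon$ contains a nonzero element of degree $t$.

In case (b), all of $M_{\cO}$ has degree $t$, so $JM_{\cO}=0$. Then $Q$ acts trivially on $M$, and $Q=1$ by faithfulness. This is again impossible.
\end{proof}

\subsection{End of the proof}
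Let $M=A[p^n]$ and $V_0=A[p]^{\mathrm{ss}}$. Let $G$ be the image of $\Gamma_k$ in $\Aut(M)$. The kernel of the natural map $\pi\colon G\to \GL(V_0)$ is a $p$-group. Let $\Sigma$ be the conjugacy class in $\pi(G)$ of the image of $\sigma$, and let $N$ be the normal subgroup which it generates.

Assume the hypothesis of Theorem \ref{main} (1). By Lemma \ref{inertia} (2), $N$ acts nontrivially on each irreducible $G$-submodule of $V_0$. As $N$ is normal, $V_0^N=0$. So Proposition \ref{slopes} provides $D$, a slope function $s$, and a Sylow $p$-subgroup of $N$ normalized by $D$. Let $P\subset G$ be the preimage of this Sylow subgroup. It is a Sylow $p$-subgroup of $\wt{N}=\pi^{-1}(N)$. By the Schur-Zassenhaus theorem, we can lift $D$ to a subgroup of $\wt{N}$, which then normalizes $P$. The modules $M$ and $V_0$ have the same set of composition factors, so $s$ is a slope function for $(D,M)$.

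Since $M^{\wt{N}}\subset M^D=0$, the inflation-restriction sequence shows that the first of the restriction maps
\[
H^1(G,M)\longrightarrow H^1(\wt{N},M)\longrightarrow H^1(P,M)
\]
is injective. So is the second, because $P$ is a Sylow $p$-subgroup. By Lemma \ref{vanishing} (a), a class which is trivial on all cyclic subgroups maps to zero. Hence $H^1_{\loc}(k,A[p^n])=0$. Together with \S \ref{loc}, this proves (1).

Finally, suppose that $A[p]$ is irreducible. The hypothesis of (1) holds by Lemma \ref{inertia} (3). The isomorphism classes of irreducible $N$-submodules $W$ of $V_0\otimes\Fbar$ are permuted transitively by $G$ and Frobenius twisting together. Neither operation changes $s(W)$, because $\Sigma$ is stable under conjugation by $G$. So $s$ is constant on $\Omega$, and Lemma \ref{vanishing} (b) gives $H^1(G,M)=0$. This proves (2). \qed

\end{document}
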